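\documentclass[twocolumn,aps,pra,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\diag}{\mathop{\mathrm{diag}}}
\newcommand{\sa}{\sigma_{\mathrm{abs}}}
\newcommand{\se}{\sigma_{\mathrm{el}}}
\newcommand{\etal}{\textsl{et al.}}

\begin{document}

\title{Optimal interaction-free measurement and forward scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The largest probability of detecting an object without exciting it is
determined exactly, for any scatterer, any number $N$ of passes and any
false-alarm level, over all quantum strategies. Without false alarms it equals
$\exp[-\pi^2\rho/(4N+4\rho)+O(N^{-3})]$, where $\rho$ is the smallest ratio of
absorption to elastic scattering that the object admits. For an unlimited
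number of passes, the attainable probabilities of identifying one of several
semitransparent objects are characterized by a single matrix inequality. This
answers two questions of Mitchison and Massar.
\end{abstract}

\maketitle

Interaction-free measurement (IFM) goes back to the negative-result experiments
of Renninger~\cite{ren} and Dicke~\cite{di}. It owes its present meaning to
Elitzur and Vaidman~\cite{ev}, whose interferometer reveals a light-sensitive
``bomb'' by means of a photon that the bomb has not absorbed.
Geszti~\cite{ge} traced the effect to the forward-scattered wave that unitarity
attaches to every absorption, and named that wave the quantum silhouette of the
object (see also Ref.~\cite{sp}). He computed it for one pass through a
balanced interferometer, both for a black object and for a ``colored'' one with
a complex transmission amplitude. Our aim is to show that the silhouette also
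fixes the best performance of every other apparatus.

A good deal is known about particular apparatuses. The quantum Zeno chain of
Kwiat \etal~\cite{kw} detects a black object with a probability that tends to
one with the number $N$ of passes. Its large-$N$ behavior for gray objects was
obtained in Refs.~\cite{az,wi}. Zhou and Yung~\cite{zy} optimized its input
state at finite $N$, keeping the chain fixed. For general strategies,
Hasen\"ohrl and Wolf~\cite{hw} proved, in a broad setting of quantum channels
and under a mild condition, that the order $1/N$ of the interaction probability
is optimal. Their bounds do not fix the constant. Recently Chaturvedi
\etal~\cite{ch} found the one-pass optimum for locating a black object, and
expressed the multipass optimum as a semidefinite program, which they solved for
small $N$.

For two semitransparent objects, Mitchison and Massar~\cite{mm} bounded the
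probabilities of absorption-free identification. They gave numerical evidence
that their bound is attainable for real amplitudes. They asked for a proof,
covering complex amplitudes as well, and they asked what happens with more than
two objects.\footnote{The mean number of absorbed photons, and the information
gained per absorbed photon, are different figures of merit. They are studied in
Refs.~\cite{mmp,wi,ha}. Here a single absorption counts as a failure.}

In what follows we first find the exact optimum for detecting an arbitrary
scatterer in $N$ passes, Equation~(\ref{main}). We evaluate it for black and
colored objects, and derive its large-$N$ form, Equation~(\ref{law}). We then
answer both questions of Ref.~\cite{mm} by Equation~(\ref{pick}), and extend
the answer for two objects to multimode scatterers.

Let $\mathcal H$ be the finite-dimensional space of the probe states that meet
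the object. It may describe paths, polarizations, transverse modes, or several
photons. The object starts in its ground state $G$. Leaving that state is
irreversible and counts as damage. If $U$ is the unitary interaction, then on
the undamaged branch the probe is acted on by
\be
S=\la G|U|G\ra ,\qquad \|S\|\le 1 .
\ee
Free propagation is factored out, so that the absence of the object corresponds
to $S=1$. The experimenter knows $S$, and may add a memory $\mathcal A$ and a
space $\mathcal B$ of states that bypass the object, both of any size. One pass
is then described by
\be
\hat S=(S\otimes 1)\oplus 1\quad\mbox{on}\quad
(\mathcal H\otimes\mathcal A)\oplus\mathcal B .
\label{space}
\ee
A colored object in one arm of an interferometer is the one-dimensional case
$S=\tau=te^{i\chi}$.\footnote{In that case $n$ photons sent together acquire
the factor $\tau^n$ and are counted as $n$ passes~\cite{mm}. To count them as
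one pass, take $S=\diag(\tau,\dots,\tau^n)$.}

A strategy consists of a unit vector $\psi_0$, unitaries $U_1,\dots,U_N$, and a
projector $\Pi$ for the verdict ``present''. Mixed states, intermediate
measurements, feedback and generalized measurements are included, since they
can be purified or deferred by enlarging the space. The undamaged final states
with and without the object are
\be
\psi=U_N\hat S\cdots U_1\hat S\,\psi_0,\qquad \phi=U_N\cdots U_1\psi_0 .
\ee
The probability of an IFM is $\|\Pi\psi\|^2$. We write $P_N$ for its supremum
over all strategies whose false-alarm probability obeys
\be
\|\Pi\phi\|^2\le\cos^2\Theta ,\qquad 0<\Theta\le\pi/2 .
\label{alarm}
\ee
The usual requirement of a perfectly dark port is $\Theta=\pi/2$.

Consider a single pass first. The angle
$\angle(u,w)=\arccos(|\la u|w\ra|/\|u\|\|w\|)$ is a metric on rays. A unit
vector $v$ with $\hat Sv\ne0$ is attenuated and turned by the amounts
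\be
r(v)=\|\hat Sv\|,\qquad \theta(v)=\angle(v,\hat Sv).
\ee
Both are determined by the scattered wave $(\hat S-1)v$. Let
$F=\la v|\hat S-1|v\ra$ be its forward amplitude, $\se=\|(\hat S-1)v\|^2$ its
intensity, and $\sa=1-r^2$ the probability of damage. The Optical Theorem reads
$\sa+\se=-2\,\mathrm{Re}\,F$, and the component of $\hat Sv$ orthogonal to $v$
has squared length
\be
r^2\sin^2\theta=\se-|F|^2 .
\label{turn}
\ee
We define the \emph{profile} of the object by
\be
R(\theta)=\sup\{r(v):\ \theta(v)\ge\theta\},
\label{profile}
\ee
where $v$ runs over all spaces of the form (\ref{space}). Its domain is the
interval $I\subseteq[0,\pi/2]$ on which the set is not empty. There $R$ is
positive and nonincreasing, with $R(0)=1$.

It is enough to use vectors with $\theta(v)=\theta$ in
Equation~(\ref{profile}). To see this, dilute $v$ with a new bypass state $a$:
\be
v_s=\sqrt s\,v\oplus\sqrt{1-s}\,a,\qquad 0\le s\le 1 .
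\label{dilute}
\ee
This multiplies $\sa$, $\se$ and $F$ by $s$. Hence $r(v_s)\ge r(v)$, while
$\theta(v_s)$ runs continuously from $0$ to $\theta(v)$.

Our first result is that \emph{for every $S$, $N$ and $\Theta$,}
\be
P_N=\sup_{\theta\in I,\ N\theta\le\Theta}
R(\theta)^{2N}\cos^2(\Theta-N\theta).
\label{main}
\ee

The main step of the proof is to show that unequal passes never help. Take two
vectors $v_1,v_2$ with parameters $(r_1,\theta_1)$ and $(r_2,\theta_2)$. The
direct sum of their spaces is again of the form (\ref{space}), and contains the
unit vector
\be
v=\sqrt{\frac{r_2}{r_1+r_2}}\;v_1\oplus\sqrt{\frac{r_1}{r_1+r_2}}\;v_2 .
\ee
For this vector $\|\hat Sv\|^2=r_1r_2$, and
\begin{align}
|\la v|\hat S|v\ra|&\le\frac{r_1r_2}{r_1+r_2}(\cos\theta_1+\cos\theta_2)
\nonumber\\
&\le\sqrt{r_1r_2}\,\cos\frac{\theta_1+\theta_2}{2}.
\end{align}
The second line uses $r_1+r_2\ge2\sqrt{r_1r_2}$ and the concavity of the
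cosine. Thus $r(v)=\sqrt{r_1r_2}$ and $\theta(v)\ge(\theta_1+\theta_2)/2$.
Taking suprema, we find that $\ln R$ is midpoint concave on $I$. Midpoint
concavity implies Jensen's inequality with equal weights, by Cauchy's
induction. Therefore
\be
\prod_{k=1}^N R(\theta_k)\le R(\bar\theta)^N,\qquad
\bar\theta=\frac1N\sum_{k=1}^N\theta_k .
\label{jensen}
\ee

Now take any strategy with $\psi\ne0$. Let $v_k$ be its normalized undamaged
state just before pass $k$, and put $\theta_k=\theta(v_k)$. By
Equation~(\ref{jensen}),
\be
\|\psi\|=\prod_k r(v_k)\le R(\bar\theta)^N .
\ee
Next follow the angle between the states with and without the object, as one
does in discriminating unitaries~\cite{ac}. It starts at zero, the $U_k$
preserve it, and pass $k$ increases it by at most $\theta_k$. Hence
$\angle(\psi,\phi)\le N\bar\theta$.

The angular distance of a vector $u$ from the kernel of $\Pi$ is
$\arcsin(\|\Pi u\|/\|u\|)$. By Equation~(\ref{alarm}) it is at most
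$\pi/2-\Theta$ for $\phi$. It is therefore at most $\pi/2-\Theta+N\bar\theta$
for $\psi$. If $N\bar\theta\le\Theta$, we obtain
\be
\|\Pi\psi\|^2\le R(\bar\theta)^{2N}\cos^2(\Theta-N\bar\theta).
\ee
If $N\bar\theta>\Theta$, then $\Theta/N\in I$ and
$\|\Pi\psi\|^2\le\|\psi\|^2\le R(\Theta/N)^{2N}$. In both cases the right side
of Equation~(\ref{main}) is an upper bound.

To reach the bound, choose $v$ with $\theta(v)=\theta$, and write
\be
\hat Sv=re^{i\alpha}(\cos\theta\;v+\sin\theta\;v_\perp)
\ee
with a unit vector $v_\perp$ orthogonal to $v$. Start from $\psi_0=v$, and let
every $U_k$ be the rotation by $-\theta$ in the plane of $v$ and
$v_\perp$.\footnote{Restoring the undamaged state after each pass is the idea
used in Ref.~\cite{mm} for a scalar amplitude, with $N\theta=\pi/2$. The
optimum in Equation~(\ref{main}) generally lies at a smaller angle.} Then
\be
\psi=r^Ne^{iN\alpha}v,\qquad \phi=\cos N\theta\;v-\sin N\theta\;v_\perp .
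\ee
Let $\Pi$ project on $\cos(\Theta-N\theta)v+\sin(\Theta-N\theta)v_\perp$. The
false-alarm probability is $\cos^2\Theta$, and the probability of an IFM is
$r^{2N}\cos^2(\Theta-N\theta)$. Letting $r$ approach $R(\theta)$ completes the
proof of Equation~(\ref{main}).

One may also demand that both verdicts be free of error and that every
undamaged run be conclusive. This means $\psi\perp\phi$, which for $\psi\ne0$
forces $N\bar\theta\ge\pi/2$. The same argument then shows that the best
survival probability is $R(\pi/2N)^{2N}$ if $\pi/2N\in I$, and zero otherwise.

For a perfect absorber $\hat S$ is a projector, so that $R(\theta)=\cos\theta$.
The maximum in Equation~(\ref{main}) is at $\theta=\Theta/(N+1)$, and
\be
P_N=\cos^{2N+2}\frac{\Theta}{N+1}.
\label{black}
\ee
For $\Theta=\pi/2$ this is the performance of a Zeno chain~\cite{kw} with $N+1$
beamsplitters, which is thus exactly optimal.\footnote{This special case has a
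counterpart in approximation theory. A dark-port amplitude is a polynomial in
$\tau$ of degree at most $N$, bounded by one on the unit disk and vanishing at
$\tau=1$. Lachance, Saff and Varga~\cite{lsv} showed that the largest modulus of
such a polynomial at $\tau=0$ is $\cos^{N+1}[\pi/(2N+2)]$.}

For a colored object $\tau\ne1$, let $s$ be the weight of $v$ in the arm of the
object. Whatever the memory, we have
\be
r^2=1-(1-t^2)s,\quad r^2\sin^2\theta=|1-\tau|^2s(1-s).
\label{rs}
\ee
Eliminating $s$ gives $(r\pm t/r)^2=A_\pm^2$, where
\be
A_\pm=\sqrt{(1\pm t)^2-\kappa^2\sin^2\theta},\qquad
\kappa=\frac{1-t^2}{|1-\tau|}.
\ee
The profile is the larger of the two solutions for $r$:
\be
R(\theta)=\frac{A_++A_-}{2},\qquad \sin\theta\le\frac{|1-\tau|}{1+t}.
\label{colored}
\ee
The cases $t=0$ (with $\theta<\pi/2$) and $t=1$ can be checked directly from
Equation~(\ref{rs}). The function maximized in Equation~(\ref{main}) has a
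strictly concave logarithm, and for $t<1$ its maximum is located by
\be
\tan(\Theta-N\theta)=\frac{\kappa^2\sin\theta\cos\theta}{A_+A_-}.
\ee
One photon in two modes attains this optimum. For $N=1$ and $\Theta=\pi/2$,
Equation~(\ref{rs}) gives $P_1=|1-\tau|^2/4$, at $s=1/2$. That is the dark-port
intensity found by Geszti, so his formula is the first member of the family
(\ref{main}).

For many passes the profile of any object $S\ne1$ enters through a single
number,
\be
\rho=\min\frac{\sa(u)}{\se(u)},
\label{rho}
\ee
where $u$ runs over the unit vectors of $\mathcal H$ with $Su\ne u$. The minimum
exists. Indeed, the positive operators $1-S^\dagger S$ and
$(1-S)^\dagger(1-S)$ both annihilate the fixed vectors of $S$, and the second
is invertible on their orthogonal complement. We claim that \emph{for fixed $S$
and $N\to\infty$,}
\be
-\ln P_N=\frac{\rho\,\Theta^2}{N+\rho}+O(N^{-3}).
\label{law}
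\ee

By its definition, $\rho$ satisfies
$1-S^\dagger S\ge\rho\,(1-S)^\dagger(1-S)$, and the same inequality then holds
for $\hat S$. Together with Equation~(\ref{turn}) it gives
$1-r^2\ge\rho\,r^2\sin^2\theta$ for every $v$. Consequently
\be
R(\theta)^{-2}\ge1+\rho\sin^2\theta .
\ee
In the other direction, dilute a minimizer $u$ as in Equation~(\ref{dilute}).
Then $r^2=1-s\,\sa(u)$ and $\theta^2=s\,\se(u)+O(s^2)$. So $I$ contains all
small angles, and the two estimates combine to
\be
-2\ln R(\theta)=\rho\,\theta^2+O(\theta^4).
\ee
Only angles $\theta\le\Theta/N$ occur in Equation~(\ref{main}). With
$y=\Theta-N\theta$ it becomes
\be
-\ln P_N=\inf_{0\le y\le\Theta}
\Big[\frac{\rho(\Theta-y)^2}{N}-2\ln\cos y\Big]+O(N^{-3}).
\ee
Since $-2\ln\cos y\ge y^2$, the infimum is at least $\rho\Theta^2/(N+\rho)$.
The choice $y=\rho\Theta/(N+\rho)$ reaches this value up to $O(N^{-4})$, which
proves Equation~(\ref{law}).

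With a dark port, then, the least probability of failure is
$\pi^2\rho/4N+O(N^{-2})$. A black object has $\rho=1$, because its shadow
scattering equals its absorption. A colored one has
\be
\rho=\frac{1-t^2}{|1-\tau|^2}=\frac{1-P_a-P_b}{2P_a},
\ee
where $P_a=|1-\tau|^2/4$ and $P_b=|1+\tau|^2/4$ are the dark-port and
bright-port probabilities of the balanced interferometer of Ref.~\cite{ge}.
The counts of that one-pass experiment thus measure the constant that limits
all multipass experiments.

It is instructive to compare the optimum with the Zeno chain, which needs no
knowledge of $\tau$. Let $Z$ be the rotation by $\zeta=\pi/(2N+2)$, followed by
$\diag(1,\tau)$. The dark-port amplitude of the chain is $(Z^{N+1})_{11}$.
Since $Z$ has trace $(1+\tau)\cos\zeta$ and determinant $\tau$, for fixed $t<1$
its eigenvalues are
\be
\lambda=1-\frac{\zeta^2}{2}\,\frac{1+\tau}{1-\tau}+O(\zeta^4)
\ee
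and $\tau/\lambda$. Because $Z_{11}=\cos\zeta$, the first enters the amplitude
with weight $1+O(\zeta^2)$. The contribution of the second is exponentially
small. The real part of $(1+\tau)/(1-\tau)$ is $\rho$, so the chain fails with
probability $\pi^2\rho/4N+O(N^{-2})$, as is known for real
$\tau$~\cite{az,wi}. By Equation~(\ref{law}), it is optimal to this order for
all absorbing colors at once.

For a faint object the chain falls short. As $\tau\to1$ at fixed $N$, its
amplitude is, to first order,
\be
(1-\tau)\sum_{k=1}^N\sin k\zeta\cos k\zeta=\frac{1-\tau}{2}\cot\zeta .
\ee
In the same limit $R\to1$ uniformly in Equation~(\ref{colored}), so that
$P_N\sim N^2|1-\tau|^2/4$. The optimum exceeds the result of the chain by the
factor $N^2\tan^2\zeta$, which tends to $\pi^2/4$ for large $N$.

We turn to the problem of telling silhouettes apart. One of $M$ known objects
$S_1,\dots,S_M$ is present, and any finite number of passes is allowed. The
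final measurement has projectors $\Pi_1,\dots,\Pi_M$ for the verdicts and
$\Pi_?$ for an inconclusive result. Wrong verdicts are forbidden: the undamaged
final states obey $\Pi_j\psi_i=0$ for $j\ne i$. Object $i$ is identified without
damage with probability $p_i=\|\Pi_i\psi_i\|^2$. We call $p=(p_1,\dots,p_M)$
\emph{attainable} if such strategies come arbitrarily close to it. Any $p_i$ can
be lowered, by discarding verdicts at random.

For colored objects with distinct amplitudes $\tau_i$, put
$\beta_i=(1-|\tau_i|^2)^{1/2}$ and
\be
\Gamma_{ii}=1,\qquad
\Gamma_{ij}=\frac{\beta_i\beta_j}{1-\tau_i^*\tau_j}\quad(i\ne j).
\label{gamma}
\ee
Our second result is that \emph{nonnegative probabilities $p_i$ are attainable
if and only if}
\be
\Gamma-\diag(p_1,\dots,p_M)\ge0
\label{pick}
\ee
\emph{in the sense of positive semidefinite matrices.} Lossless objects,
including the empty interferometer, are allowed; they contribute an identity
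block to $\Gamma$. The block of the absorbing objects is the Gram matrix of the
unit vectors
\be
\xi_i=\beta_i\,(1,\tau_i,\tau_i^2,\dots).
\label{xi}
\ee
These are linearly independent by the Vandermonde determinant, so $\Gamma$ is
positive definite.

We start from the overlap identity of Ref.~\cite{mm}, written for general
$S_i$. For a given strategy and object $i$, let $x_i$ be the direct sum, over all
passes, of the components of the state that enter the object. Unitaries preserve
overlaps, and each pass changes only those components. Summing the changes, and
suppressing the identity on the memory, we get
$\la\psi_i|\psi_j\ra=1-\la x_i|1-S_i^\dagger S_j|x_j\ra$. On the other hand
$\la\psi_i|\psi_j\ra=p_i\delta_{ij}+Q_{ij}$, where the matrix
$Q_{ij}=\la\psi_i|\Pi_?|\psi_j\ra$ is positive semidefinite. Hence
\be
1-p_i\delta_{ij}=Q_{ij}+\la x_i|1-S_i^\dagger S_j|x_j\ra .
\label{balance}
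\ee
For colored objects, multiplication by $\Gamma_{ij}$ turns this into
\be
\Gamma_{ij}-p_i\delta_{ij}=Q_{ij}\Gamma_{ij}+\beta_i\beta_j\la x_i|x_j\ra .
\ee
The first term on the right is an entrywise product of positive semidefinite
matrices, hence positive semidefinite by Schur's theorem. The second is a Gram
matrix. This proves that condition (\ref{pick}) is necessary.

For the converse we first show, still for general $S_i$, that \emph{positive
numbers $p_i$ are attainable whenever Equation~(\ref{balance}) has a solution
with $Q=0$ and with vectors $x_i$ in a finite-dimensional space
$\mathcal C=\mathcal H\otimes\mathcal A$.} The argument combines the standard
isometry of Pick interpolation~\cite{pi} with the catalyst construction of
Belovs and Yolcu~\cite{by}. Physically it describes a multiport version of
resonator IFM~\cite{pp}.

Let $e_1,\dots,e_M$ be the standard basis of $\mathbb C^M$. With $Q=0$,
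Equation~(\ref{balance}) says that the vectors $e_1\oplus S_ix_i$ have the same
Gram matrix as the vectors $\sqrt{p_i}\,e_i\oplus x_i$. There is therefore one
unitary $W$ on $\mathbb C^M\oplus\mathcal C$ such that
\be
W(e_1\oplus S_ix_i)=\sqrt{p_i}\,e_i\oplus x_i\qquad\mbox{for all }i.
\label{cavity}
\ee
Regard $\mathcal C$ as a cavity containing the object, and $W$ as its coupling
mirror. The bypass space consists of $L$ time bins, each a copy of
$\mathbb C^M$. Start with the amplitude $e_1/\sqrt L$ in every bin and with an
empty cavity. In step $l$ the object acts on the cavity, and then $W$ acts on
bin $l$ together with the cavity.

Suppose for a moment that the cavity initially held $x_i/\sqrt L$. By
Equation~(\ref{cavity}), every step would restore that field and leave
$\sqrt{p_i/L}\,e_i$ in its bin. Let $\psi_i^0$ be the vector with these bin
contents and an empty cavity. The evolution is linear and contractive, so the
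true final state satisfies
\be
\|\psi_i-\psi_i^0\|\le2\|x_i\|/\sqrt L .
\ee
The Gram matrix of the $\psi_i$ thus tends to $\diag(p_i)$. Fix
$0<\epsilon<\min_i p_i$. For large $L$ the matrix
$\la\psi_i|\psi_j\ra-(p_i-\epsilon)\delta_{ij}$ is positive definite, and so is
the Gram matrix of some vectors $q_i$. The map
$\psi_i\mapsto\sqrt{p_i-\epsilon}\,e_i\oplus q_i$ is then an isometry, as in
unambiguous state discrimination~\cite{dg}. Applying it and detecting the $e_i$
identifies object $i$ with probability $p_i-\epsilon$, with no wrong verdicts.

It remains to find the $x_i$ when condition (\ref{pick}) holds. Since $\Gamma$ is
positive definite, an arbitrarily small change of $p$ makes all $p_i$ positive
and the inequality strict. For the lossless objects we then raise $p_i$ to one.
Equation~(\ref{balance}) with $Q=0$ asks for vectors with Gram matrix
\be
X_{ij}=\frac{1-p_i\delta_{ij}}{1-\tau_i^*\tau_j},
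\ee
except that $X_{ii}$ is unconstrained when $|\tau_i|=1$. On the absorbing
objects $X_{ij}=(\Gamma_{ij}-p_i\delta_{ij})/(\beta_i\beta_j)$, which is positive
definite. If the unconstrained diagonal entries are large enough, the Schur
complement of this block is positive definite too. Then $X$ is a Gram matrix,
and condition (\ref{pick}) is sufficient.

Condition (\ref{pick}) is also the criterion for the unambiguous discrimination
of pure states with Gram matrix $\Gamma$~\cite{dg}. For error-free
identification, unlimited access to a fragile colored object is therefore worth
exactly one copy of the state (\ref{xi}).

For $M=2$ the condition reads $p_1,p_2\le1$ and
\be
(1-p_1)(1-p_2)\ge\eta^2,
\label{two}
\ee
with $\eta=\beta_1\beta_2/|1-\tau_1^*\tau_2|$. This is the bound of Mitchison and
Massar, and all of it is now seen to be attainable, for all complex amplitudes.
For any $M$, the best probability that can be guaranteed for every object is the
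lowest eigenvalue $p_*$ of $\Gamma$.

As an example, take $\tau_j=te^{2\pi ij/M}$ with $0<t<1$. Expanding
Equation~(\ref{gamma}) in a geometric series shows that $\Gamma$ is circulant,
with eigenvalues $M(1-t^2)t^{2m}/(1-t^{2M})$ for $m=0,\dots,M-1$. Hence
\be
p_*=\frac{M(1-t^2)\,t^{2M-2}}{1-t^{2M}}.
\ee
The exponential decay with $M$ cannot be avoided by any choice of amplitudes
with $|\tau_i|\le t$. Indeed, there is a unit vector $c$ for which the first
$M-1$ components of $\sum_ic_i\xi_i$ vanish. The Cauchy-Schwarz inequality,
applied to the remaining components, gives
\be
p_*\le\Big\|\sum_ic_i\xi_i\Big\|^2\le\sum_i|\tau_i|^{2M-2}\le Mt^{2M-2}.
\ee

Finally, take two multimode objects with $\|S_i\|<1$, and put
$D_i=(1-S_i^\dagger S_i)^{1/2}$. Then \emph{the attainable probabilities are
exactly those obeying Equation~(\ref{two}) with}
\be
\eta^{-1}=\big\|D_1^{-1}(1-S_1^\dagger S_2)D_2^{-1}\big\| .
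\label{eta}
\ee
Note first that $\eta\le1$, because every unit vector $u$ satisfies
\begin{align}
|\la u|1-S_1^\dagger S_2|u\ra|&\ge1-\|S_1u\|\|S_2u\|\nonumber\\
&\ge\|D_1u\|\|D_2u\| .
\end{align}
The diagonal entries of Equation~(\ref{balance}) are
$1-p_i=Q_{ii}+\|D_ix_i\|^2$. The off-diagonal entry gives
$1\le|Q_{12}|+\|D_1x_1\|\|D_2x_2\|/\eta$. Therefore
\begin{align}
\eta&\le\sqrt{Q_{11}Q_{22}}+\|D_1x_1\|\|D_2x_2\|\nonumber\\
&\le\sqrt{(1-p_1)(1-p_2)} .
\end{align}
Conversely, let $p_1,p_2>0$ satisfy Equation~(\ref{two}) with equality. Choose
unit vectors $u_1,u_2$ between which the operator in Equation~(\ref{eta}) has the
matrix element $1/\eta$. The vectors $x_i=\sqrt{1-p_i}\,D_i^{-1}u_i$ solve
Equation~(\ref{balance}) with $Q=0$, so the cavity attains $(p_1,p_2)$. The rest
of the region follows by taking limits and lowering probabilities. If $\eta=1$,
the region is the single point $p_1=p_2=0$.

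In conclusion, the scattered wave that explains IFM also sets its exact limits.
Detection in $N$ passes is governed by the one-pass profile (\ref{profile}), and
for large $N$ by the ratio of absorption to elastic scattering. Identification
among colored objects is governed by the overlaps (\ref{gamma}).

These optima refer to ideal optics. Losses that do not depend on the object can
be simulated within a strategy, so the upper bounds remain valid for a lossy
apparatus, although it need not reach them. We have not determined the optimum
for identifying several absorbing objects in a fixed number of passes. There all
the competing states are attenuated, and the reduction to a single angle no
longer applies.

\end{document}
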